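\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prob}[thm]{PROBLEM}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\Pad}{\operatorname{Pad}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Dimension growth of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}. Primary 20F69. Secondary 20E22, 51F30, 05C15}


\keywords{dimension growth, asymptotic dimension, wreath product, property A, padded partition}

\begin{abstract}
We prove that a wreath product of finitely generated groups has polynomial dimension growth if and only if both factors do. In particular $\mZ \wr (\mZ \wr \mZ)$ has polynomial dimension growth. Whether its dimension growth is even subexponential was an open problem of Dranishnikov and Sapir. We also show that at any fixed scale the dimension of $\mZ^k$ with the $\ell^1$ metric is $O(\log k)$. Both results come from a \emph{marking} construction. It colors a space with few colors, except for a remainder in which every short step changes only coordinates marked at one of its endpoints, and each point marks few coordinates.
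\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The \emph{dimension of a metric space at scale $s$} is one less than the number of colors needed to color it so that monochromatic chains with steps of length at most $s$ have uniformly bounded diameter. If this number is bounded in $s$, the space has finite asymptotic dimension \cite{BD}. Otherwise its rate of growth is a finer invariant, which goes back to Gromov and was studied for groups by Dranishnikov and Sapir \cite{DS}. For a finitely generated group the growth is at most exponential. Ozawa \cite{Oz} proved that subexponential dimension growth implies property A. The converse is open, even for amenable groups. In this paper we settle the standard test case, that of wreath products.

\begin{remark}[Conventions in the literature]
{\rm
Some authors also prescribe a \emph{control}, that is, a bound on the diameters of the chains as a function of $s$. We prescribe none. Our function $N_X(s)$ below equals ${\rm sdim}^X(s)+1$ in the notation of \cite{GMRS}. All metrics in this paper take integer values, scales are positive integers, and logarithms are natural.
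}
\end{remark}

The \emph{$s$-components} of a subset $E$ of a metric space $X$ are the classes of the equivalence relation on $E$ generated by $d(x,x') \leq s$. We call $E$ \emph{$s$-scattered} if the diameters of its $s$-components have a common finite bound.

\begin{defn}\label{defn-growth}
Let $N_X(s)$ be the least number of $s$-scattered sets which cover $X$. The space $X$ has \emph{polynomial dimension growth} if $N_X(s) \leq Cs^C$ for some $C$ and all $s$. It has \emph{subexponential dimension growth} if $\log N_X(s) = o(s)$.
\end{defn}

For a finitely generated group with a word metric, these properties do not depend on the generating set.

\subsection{Wreath products}
In the restricted wreath product $H \wr Q$ we call $H$ the \em{lamp group}\rm\ and $Q$ the \emph{base}. Dranishnikov and Sapir \cite{DS} proved that finitely generated solvable subgroups of Thompson's group $F$ have polynomial dimension growth. This covers the groups $(\cdots(\mZ \wr \mZ)\wr \cdots)\wr \mZ$, whose base is cyclic. They also found solvable groups of derived length $3$ whose dimension growth is exponential under an exponential control.

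Without control, bases of exponential growth have remained out of reach. It was not known whether the amenable group $\mZ \wr (\mZ \wr \mZ)$ has subexponential dimension growth \cite[Section 4]{DS}. Greb\'ik, Marks, Rozho\v{n} and Shinko \cite[Section 1]{GMRS} recently recorded this problem as still open. They name the effect of wreath products on dimension growth as a key difficulty for their conjectural approach to Weiss's question on hyperfiniteness. Our main theorem holds for an arbitrary base.

\begin{thm}\label{thm-main}
Let $H$ and $Q$ be finitely generated groups, and suppose that $H$ has polynomial dimension growth. Then there are constants $C$ and $e$ such that
$$N_{H \wr Q}(s) \leq C s^{e} N_Q(s) \quad \textrm{for all } s \geq 1.$$
If $H = \mZ^r$, one can take $e=5$.
\end{thm}

Since $H$ and $Q$ are subgroups of $H \wr Q$, the theorem gives a characterization.

\begin{cor}\label{cor-closed}
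Let $H$ and $Q$ be finitely generated groups.
\begin{enumerate}
\item $H \wr Q$ has polynomial dimension growth if and only if $H$ and $Q$ both do.
\item If $H$ has polynomial and $Q$ has subexponential dimension growth, then $H \wr Q$ has subexponential dimension growth.
\end{enumerate}
\end{cor}

Thus polynomial dimension growth holds for every group built from finitely generated groups of finite asymptotic dimension by wreath products, in any bracketing, and for all its finitely generated subgroups. We single out two cases.

\begin{cor}\label{cor-examples}
\begin{enumerate}
\item There are $c,C>0$ such that for all $s \geq 2$
$$c\, s^2/\log^3 s \leq N_{\mZ \wr (\mZ \wr \mZ)}(s) \leq C s^6.$$
\item A finitely generated free solvable group $G$ of derived length $d$ satisfies $N_G(s) = O(s^{5(d-1)})$.
\end{enumerate}
\end{cor}

\subsection{Lattices of large rank}
The difficulty with wreath products is already present in $\mZ^k$ with the $\ell^1$ metric, when $k$ is much larger than the scale. The chessboard coloring gives $N_{\mZ^k}(1)=2$, and $N_{\mZ^k}(s) \leq k+1$ for all $s$. Dranishnikov and Sapir asked how the dimension at a fixed larger scale grows with $k$. This is open already for $s=2$; see \cite[Question 3.9]{DS} and \cite[Section 1]{GMRS}. If $Q$ has exponential growth, then $\mZ^k$ embeds in $\mZ \wr Q$ with Lipschitz constant $O(\log k)$. So a lower bound $k^\alpha$, $\alpha>0$, at some fixed scale would force $\mZ \wr Q$ to have exponential dimension growth. We show that there is no such bound.

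\begin{thm}\label{thm-lattice}
Give $\mZ^k$ the $\ell^1$ metric.
\begin{enumerate}
\item There is an absolute constant $C$ such that $N_{\mZ^k}(s) \leq C s^4 \log (2k)$ for all $k,s \geq 1$.
\item If $s^2 \geq 2k \log(3k)$, then $N_{\mZ^k}(s) = k+1$.
\end{enumerate}
\end{thm}

Part (2) shows that the exponent $4$ in part (1) cannot be lowered below $2$. The closest precedent for part (1) that we know is due to Mirzakhani and Vondr\'ak \cite{MV}. They found Sperner labelings of a lattice simplex of high dimension with a bounded number of labels on each cell of the form $\{x+e_1,\ldots,x+e_k\}$. They bound the number of labels seen in a cell, whereas we must bound the total number of colors. We do not use their construction.

\subsection{The method}
By Lebesgue's covering theorem, any $k$ partitions of $\mR^k$ into uniformly bounded cells have a common boundary point. So we cannot expect $O(\log k)$ partitions of $\mZ^k$ to keep every point away from the boundary of one of them. Instead, we choose the partitions so that the set $Z$ of points near all the boundaries is very thin.

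To say in what sense $Z$ is thin, we let each $x \in Z$ \emph{mark} a small set $A(x)$ of coordinates. We arrange that a short step between $x,x' \in Z$ changes only coordinates in $A(x) \cup A(x')$. Then each point of $Z$ has to take care of its own marked coordinates only, which costs few colors. The boundaries are made of pieces of random hyperplanes, and the marks are found by thresholding correlations with a random sign matrix. This use of incoherence is borrowed from sparse recovery \cite{FR}.

The construction takes as input a coloring at a much larger scale, and its output depends only logarithmically on the number of colors of the input. For wreath products we exploit this by a downward induction on the scale, which makes the bound independent of the number of lamps involved.

\subsection{Open problems}
We do not decide whether every finitely generated amenable group has subexponential dimension growth. Nor do we treat the Borel version of this question, which is \cite[Conjecture F(1)]{GMRS}. Our argument needs coordinates of which each short step changes only a few, and a general module does not supply them.

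\begin{prob}
Does every finitely generated solvable group have polynomial dimension growth?
\end{prob}

Theorem \ref{thm-lattice} gives no lower bound at a fixed scale.

\begin{prob}
Is $N_{\mZ^k}(2)$ unbounded in $k$? If so, is it of order $\log k$?
\end{prob}

\subsection{Organization of the paper}
Section \ref{sec-partitions} collects the facts about covers and partitions that we need. Section \ref{sec-marking} contains the marking construction, and Section \ref{sec-coordinates} applies it to spaces with coordinates and proves Theorem \ref{thm-lattice}. Theorem \ref{thm-main} and its corollaries are proved in Section \ref{sec-wreath}.

\section{Covers and padded partitions}\label{sec-partitions}

\subsection{Preliminaries and notation}
We write $[n]=\{1,\ldots,n\}$, and $B_X(x,s)$ for a closed ball. In a group $H$, the ball about the identity is $B_H(s)$. A partition is \emph{bounded} if its cells have uniformly bounded diameter.

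Suppose that $\varphi: Y \to X$ is $\lambda$-Lipschitz for an integer $\lambda$, and that the diameter of $\varphi^{-1}(S)$ is bounded in terms of the diameter of $S$. Pulling back covers gives
\begin{equation}\label{eq-monotone}
N_Y(s) \leq N_X(\lambda s).
\end{equation}
This applies to the inclusion of a finitely generated subgroup in a finitely generated group.

Our partitions will be produced by choosing, at each point, a nearby member of a given cover.

\begin{lemma}\label{lemma-select}
Let $V_1,\ldots,V_N$ be $3L$-scattered sets which cover $X$, and put
\begin{equation}\label{eq-rho}
\rho_i(x) = \min\{d(x,V_i),L\}.
\end{equation}
Let $\iota: X \to [N]$ satisfy $\rho_{\iota(x)}(x)<L$ for all $x$. Then there is a bounded partition of $X$ in which $x$ and $x'$ share a cell whenever $d(x,x') \leq L$ and $\iota(x)=\iota(x')$.
\end{lemma}

\begin{proof}
For each $x$ choose $\bar{x} \in V_{\iota(x)}$ with $d(x,\bar{x})<L$. Group the points $x$ according to the index $\iota(x)$ and the $3L$-component of $V_{\iota(x)}$ containing $\bar{x}$. Each cell lies within distance $L$ of one such component, so the partition is bounded. If $d(x,x') \leq L$ then $d(\bar{x},\bar{x}')<3L$, which gives the last assertion.
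\end{proof}

The functions $\rho_i$ are $1$-Lipschitz, and $\min_i \rho_i(x)=0$ for every $x$.

\subsection{Padding several points at once}
A point $x$ is \emph{$s$-padded} in a partition if $B_X(x,s)$ lies in one cell.

\begin{defn}
Let $\Pad_X(s,j)$ be the least $q$ for which there are $q$ bounded partitions of $X$ with the following property: for any $j$ points of $X$, not necessarily distinct, one of the partitions has all of these points $s$-padded.
\end{defn}

For lattices, the shifting argument of Kolmogorov and Ostrand \cite{Os} applies.

\begin{lemma}\label{lemma-padZ}
$\Pad_{\mZ^r}(s,j) \leq rj+1$.
\end{lemma}

\begin{proof}
Let $q=rj+1$. For $u \in [q]$, cut $\mZ$ between $y$ and $y+1$ whenever $y \equiv 2su \pmod{2sq}$, and take the product partition of $\mZ^r$. An interval $[x-s,x+s]$ is cut for exactly one $u$, because $x-s,\ldots,x+s-1$ contain exactly one multiple of $2s$. The $rj$ coordinates of $j$ points therefore exclude at most $rj$ values of $u$.
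\end{proof}

For a general lamp group we use exponentially distributed shifts, in the manner of Miller, Peng and Xu \cite{MPX}.

\begin{prop}\label{prop-pad}
If $X$ has polynomial dimension growth, then there are $B,b \geq 1$ such that $\Pad_X(s,j) \leq B(sj)^b$ for all $s,j \geq 1$.
\end{prop}

\begin{proof}
Put $\lambda = 1/(48sj)$, $L=\Lambda (sj)^2$ and $N=N_X(3L)$, where $\Lambda$ is a positive integer. Since $N$ is polynomially bounded in $L$, we can fix $\Lambda$, independently of $s$ and $j$, so that $Ne^{-\lambda L} \leq 1/(24j)$. Choose a cover as in Lemma \ref{lemma-select}.

Call $\xi \in [0,\infty)^N$ \emph{good} for $\rho \in \{0,\ldots,L\}^N$ if all $\xi_i<L$ and one of the numbers $\xi_i-\rho_i$ exceeds all the others by more than $2s$. Let the $\xi_i$ be independent exponential random variables with mean $1/\lambda$. For every real $y$ we have
$$\Pr(\xi_i>y+2s) \geq e^{-2s\lambda}\Pr(\xi_i>y).$$
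Condition on the other variables, take $y=\rho_i+\max_{l \neq i}(\xi_l-\rho_l)$, and sum over $i$. This shows that the required gap occurs with probability at least $e^{-2s\lambda} \geq 1-1/(24j)$. Also, some $\xi_i$ is at least $L$ with probability at most $1/(24j)$. Hence $\xi$ fails to be good for $\rho$ with probability at most $1/(12j)$.

Let $r=\lceil N \log_2(L+1) \rceil$, and draw $q=2jr$ independent copies of $\xi$. For fixed $\rho$, the probability that at least $r$ of them are not good is at most
$$\binom{q}{r}(12j)^{-r} \leq (e/6)^r < (L+1)^{-N}.$$
So we can fix $q$ vectors such that, for every $\rho$, fewer than $r$ of them are not good.

Each of these vectors $\xi$ defines a bounded partition. If some $\xi_i \geq L$, take the partition into points. Otherwise let $\iota(x)$ be the least index maximizing $\xi_i-\rho_i(x)$. The maximum is non-negative, so $\rho_{\iota(x)}(x)<L$, and we take the partition given by Lemma \ref{lemma-select}. If $\xi$ is good for $(\rho_i(x))_i$, then $\iota$ is constant on $B_X(x,s)$, so $x$ is $s$-padded. Any $j$ points thus exclude fewer than $jr<q$ of the partitions. Finally, $q$ is polynomially bounded in $sj$.
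\end{proof}

\section{The marking construction}\label{sec-marking}

\subsection{Sign matrices}
Fix integers $m,n \geq 1$ and $N \geq 2$, and signs $\psi_{c,i,a} \in \{-1,1\}$ indexed by $c \in [m]$, $i \in [N]$ and $a \in [n]$. Let $p=(p_1,\ldots,p_m)$ be a tuple of probability vectors on $[N]$. For $a,b \in [n]$ define
\begin{align*}
U_a(p) &= \sum_c \sum_i p_{c,i}\,\psi_{c,i,a}, \qquad\qquad W(p) = \sum_c \sum_{i \neq i'} p_{c,i}\,p_{c,i'},\\
K_{ab}(p) &= \frac12 \sum_c \sum_{i \neq i'} p_{c,i}\,p_{c,i'}\,(\psi_{c,i,a}-\psi_{c,i',a})(\psi_{c,i,b}-\psi_{c,i',b}).
\end{align*}
The sums over $i \neq i'$ run over ordered pairs. The $c$-th term of $K_{ab}(p)$ is the covariance of $\psi_{c,i,a}$ and $\psi_{c,i,b}$ when $i$ has distribution $p_c$.

Given $\theta>0$, let $A(p)=A_1(p) \cup A_2(p) \cup A_3(p)$, where
\begin{align*}
A_1(p) &= \{a : |U_a(p)|>\theta m\},\\
A_2(p) &= \{a : |K_{aa}(p)-W(p)|>\theta m\},\\
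A_3(p) &= \{a : |K_{ab}(p)|>\theta m \textrm{ for some } b \neq a\}.
\end{align*}
The next lemma says that one choice of signs makes $A(p)$ small for all $p$ at once.

\begin{lemma}\label{lemma-signs}
Let $m=\lceil 48\theta^{-2}\log(2n) \rceil$ and $j=\lceil 48\theta^{-2}\log N \rceil$. The signs can be chosen so that $|A(p)| \leq 4j$ for every $p$.
\end{lemma}

\begin{proof}
Choose the signs independently and uniformly. We bound the probabilities of three events: that $|A_1(p)| \geq j$ for some $p$, that $|A_2(p)| \geq j$ for some $p$, and that $|A_3(p)| \geq 2j$ for some $p$.

In the first two cases choose distinct $a_1,\ldots,a_j$ in the set concerned. In the third case, join distinct $a$ and $b$ by an edge if $|K_{ab}(p)|>\theta m$. This gives a graph on $A_3(p)$ without isolated vertices. Properly $2$-color a maximal spanning forest of it, and choose distinct $a_1,\ldots,a_j$ in the larger color class. Each $a_l$ has a neighbor $b_l$ in the other class, so $b_l \notin \{a_1,\ldots,a_j\}$.

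In each case let $\sigma_l$ be the sign of the quantity whose absolute value exceeds $\theta m$, namely $U_{a_l}$, $K_{a_la_l}-W$ or $K_{a_lb_l}$. Multiply these quantities by $\sigma_l$ and add them. The result is
\begin{equation}\label{eq-average}
\sum_c \sum_\omega w_c(\omega) \sum_{l=1}^j \sigma_l Y_{c,\omega,l} > j\theta m.
\end{equation}
In the first case $\omega=i$, $w_c(\omega)=p_{c,i}$ and $Y_{c,\omega,l}=\psi_{c,i,a_l}$. In the other two cases $\omega=(i,i')$ with $i \neq i'$, $w_c(\omega)=p_{c,i}p_{c,i'}$, and $Y_{c,\omega,l}$ is respectively
$$-\psi_{c,i,a_l}\psi_{c,i',a_l} \qquad \textrm{or} \qquad \tfrac12(\psi_{c,i,a_l}-\psi_{c,i',a_l})(\psi_{c,i,b_l}-\psi_{c,i',b_l}).$$

For each $c$ the weights $w_c(\omega)$ are non-negative and have sum at most $1$. So \eqref{eq-average} implies that there are a set $I \subseteq [m]$ and a choice of $\omega_c$ for each $c \in I$ such that
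\begin{equation}\label{eq-extreme}
\sum_{c \in I}\sum_{l=1}^j \sigma_l Y_{c,\omega_c,l} > j\theta m.
\end{equation}
This inequality no longer involves $p$. There are at most $N^{2m}$ choices for $I$ and the $\omega_c$, and at most $(2n^2)^j$ choices for the $a_l$, $b_l$ and $\sigma_l$.

Fix these choices, and in the third case condition on all signs whose last index is one of the $b_l$. Then the at most $jm$ summands in \eqref{eq-extreme} are independent, have mean zero, and lie in $[-2,2]$. By Hoeffding's inequality \cite{Ho}, \eqref{eq-extreme} has probability at most $\exp(-jm\theta^2/8)$.

By the choice of $j$ and $m$, each of $N^{2m}$ and $(2n)^{2j}$ is at most $\exp(jm\theta^2/24)$. Hence each of the three events has probability at most $\exp(-jm\theta^2/24) \leq (2n)^{-2j} \leq 1/4$. So for some choice of signs none of them occurs.
\end{proof}

\subsection{Marking the steps}
We now prove the main technical result. The coordinates here are Boolean, and they are not required to determine the point.

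\begin{prop}\label{prop-marking}
There is an absolute constant $C$ with the following property. Let $X$ be a metric space, let $s,t,n \geq 1$ be integers, and let $z: X \to \{0,1\}^n$ satisfy
$$\|z(x)-z(x')\|_1 \leq t \quad \textrm{whenever } d(x,x') \leq s.$$
Suppose that $N=\max\{2,N_X(195ns)\}$ is finite. Then there are a cover $X=E_1 \cup \cdots \cup E_m \cup Z$ and sets $A(x) \subseteq [n]$, for $x \in Z$, such that:
\begin{enumerate}
\item $m \leq Ct^4\log(2n)$, and each $E_c$ is $s$-scattered;
\item $|A(x)| \leq Ct^4 \log N$ for all $x \in Z$;
\item if $x,x' \in Z$, $d(x,x') \leq s$ and $z_a(x) \neq z_a(x')$, then $a \in A(x) \cup A(x')$.
\end{enumerate}
\end{prop}

\begin{proof}
Put
$$\tau=t+1, \qquad \beta=\frac{1}{32\tau^2}, \qquad \theta=\frac{\beta}{20}, \qquad L=65ns.$$
Take $m$, $j$ and the signs from Lemma \ref{lemma-signs}. Cover $X$ by $N$ sets which are $3L$-scattered, and let $\rho_i$ be as in \eqref{eq-rho}. Define the \emph{scores}
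$$S_{c,i}(x) = \sum_{a=1}^n \psi_{c,i,a}z_a(x) - \frac{\rho_i(x)}{32s}.$$
If $d(x,x') \leq s$ and $v=z(x')-z(x)$, then
\begin{equation}\label{eq-delta}
\delta_{c,i} := S_{c,i}(x')-S_{c,i}(x) = \sum_b \psi_{c,i,b}v_b + \epsilon_i, \qquad |\epsilon_i| \leq \frac{1}{32}.
\end{equation}
In particular $|\delta_{c,i}| \leq \tau$.

\emph{Step 1. The sets $E_c$.} Let $\iota_c(x)$ be the least index $i$ maximizing $S_{c,i}(x)$. Some $\rho_i(x)$ vanishes, so the maximum is at least $-n$. It follows that $\rho_{\iota_c(x)}(x) \leq 64ns<L$, and Lemma \ref{lemma-select} applies to $\iota_c$.

Let $E_c$ be the set of $x$ at which one of the scores $S_{c,1}(x),\ldots,S_{c,N}(x)$ exceeds all the others by more than $2\tau$. By \eqref{eq-delta}, $\iota_c$ is constant on $B_X(x,s)$ for $x \in E_c$. So every $s$-component of $E_c$ lies in a cell of a fixed bounded partition. This proves (1). Let $Z$ be the complement of $\bigcup_c E_c$.

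\emph{Step 2. The marks.} Define $p(x)$ by
$$p_{c,i}(x) = \frac{\exp(\beta S_{c,i}(x))}{\sum_{i'} \exp(\beta S_{c,i'}(x))},$$
and write $A(x)$, $U_a(x)$, $K_{ab}(x)$, $W(x)$ for the values at $p(x)$. Lemma \ref{lemma-signs} gives (2).

Let $x \in Z$. For each $c$ the two largest scores at $x$ differ by at most $2\tau$, and $2\tau\beta \leq \log 2$. So the largest entry of $p_c(x)$ is at most twice the second largest, and is therefore at most $2/3$. Then $\sum_i p_{c,i}(x)^2 \leq 2/3$ for every $c$, and so
\begin{equation}\label{eq-W}
W(x) \geq m/3.
\end{equation}

\emph{Step 3. The change of $U$ along a step.} Let $d(x,x') \leq s$, and fix $c$ and $a$. Write $\psi_i=\psi_{c,i,a}$ and $\delta_i=\delta_{c,i}$. Let ${\mathbb E}_u$ denote expectation for the distribution on $[N]$ proportional to $p_{c,i}(x)e^{u\delta_i}$, and put $g(u)={\mathbb E}_u\psi$. Then $g(0)$ and $g(\beta)$ are the $c$-th terms of $U_a(x)$ and $U_a(x')$. Differentiating gives
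$$g'(u)=\Cov_u(\psi,\delta), \qquad g''(u)={\mathbb E}_u\big[(\psi-{\mathbb E}_u\psi)(\delta-{\mathbb E}_u\delta)^2\big].$$
Thus $|g''| \leq 2\tau^2$, and
$$|g(\beta)-g(0)-\beta g'(0)| \leq \beta^2\tau^2=\beta/32.$$
Substitute \eqref{eq-delta} into $g'(0)$, and use $|\Cov_0(\psi,\epsilon)| \leq 1/32$. Summing over $c$, we obtain
\begin{equation}\label{eq-taylor}
\Big| U_a(x')-U_a(x)-\beta\sum_b K_{ab}(x)v_b \Big| \leq \frac{\beta m}{16}.
\end{equation}

\emph{Step 4. Proof of (3).} Let $x,x' \in Z$ with $d(x,x') \leq s$. Suppose that $v_a \neq 0$ and $a \notin A(x)$. By \eqref{eq-W} we have $K_{aa}(x) \geq m/3-\theta m$, and $|K_{ab}(x)| \leq \theta m$ for all $b \neq a$. The vector $v$ has at most $t$ non-zero entries, each equal to $\pm1$. Hence
$$\Big|\sum_b K_{ab}(x)v_b\Big| \geq \frac m3-t\theta m \geq \frac m4.$$
By \eqref{eq-taylor}, $|U_a(x')-U_a(x)| \geq 3\beta m/16$. Since $|U_a(x)| \leq \theta m=\beta m/20$, it follows that $|U_a(x')|>\theta m$. So $a \in A(x')$.
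\end{proof}

\section{Spaces with coordinates}\label{sec-coordinates}

\subsection{Coloring the remainder}
Let $H$ be a finitely generated group with a word metric, and let $P$ be a non-empty finite set.

\begin{defn}\label{defn-coordinates}
Maps $f_p: X \to H$, $p \in P$, are \emph{coordinates} on a metric space $X$ if:
\begin{enumerate}
\item $\sum_{p} d_H(f_p(x),f_p(x')) \leq d(x,x')$ for all $x,x' \in X$;
\item $d(x,x')$ is bounded in terms of $\max_p d_H(f_p(x),f_p(x'))$.
\end{enumerate}
The coordinates have \emph{$k$ classes at scale $s$} if there are a map $\kappa: P \to [k]$ and \emph{windows} $P(x) \subseteq P$, for $x \in X$, with the following two properties. The map $\kappa$ is injective on each window. If $d(x,x') \leq s$ and $f_p(x) \neq f_p(x')$, then $p \in P(x) \cap P(x')$.
\end{defn}

\begin{prop}\label{prop-coordinates}
Let $X$ have coordinates $f_p: X \to H$, $p \in P$.
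\begin{enumerate}
\item $N_X(s) \leq \Pad_H(s,|P|)$ for all $s$.
\item Suppose that the coordinates have $k$ classes at scale $s$. Put $n=k|B_H(s)|$, and suppose that $N=\max\{2,N_X(195ns)\}$ is finite. Then, for an absolute constant $C$,
$$N_X(s) \leq Cs^4\log(2n)+\Pad_H\big(s,\lceil Cs^4\log N\rceil\big).$$
\end{enumerate}
\end{prop}

\begin{proof}
We begin with an observation. Let $Z \subseteq X$, and suppose that sets $M(x) \subseteq P$ of size at most $J$ are given for $x \in Z$, such that
\begin{equation}\label{eq-marked}
x,x' \in Z,\ \ d(x,x') \leq s,\ \ f_p(x) \neq f_p(x') \quad \Longrightarrow \quad p \in M(x) \cup M(x').
\end{equation}
We claim that $Z$ is covered by $q=\Pad_H(s,J)$ sets which are $s$-scattered.

Take $q$ partitions of $H$ as in the definition of $\Pad_H(s,J)$. Color $x \in Z$ by a partition in which $f_p(x)$ is $s$-padded for all $p \in M(x)$. Let $x$ and $x'$ have the same color, with $d(x,x') \leq s$. For each $p$, either $f_p(x)=f_p(x')$, or these two elements are at distance at most $s$ and one of them is $s$-padded. In both cases they lie in the same cell. So on an $s$-component of a color class each coordinate stays in one cell. Definition \ref{defn-coordinates}.(2) now proves the claim.

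Part (1) is the case $Z=X$ and $M(x)=P$.

For part (2), let $h=|B_H(s)|$. Greedy coloring gives a map $\chi: H \to [h]$ which takes different values at distinct elements within distance $s$ of each other. For $(a,r) \in [k] \times [h]$, let $z_{a,r}(x) \in \{0,1\}$ be the parity of
$$\#\{p \in P : \kappa(p)=a,\ \chi(f_p(x))=r\}.$$
Let $d(x,x') \leq s$. At most $s$ coordinates $f_p$ differ at $x$ and $x'$, and they lie in distinct classes, since they all belong to one window. Each such $p$ changes the two bits indexed by $(\kappa(p),\chi(f_p(x)))$ and $(\kappa(p),\chi(f_p(x')))$, and no other bits change. So Proposition \ref{prop-marking} applies with $t=2s$. It leaves a remainder $Z$, on which we put
$$M(x)=\{p \in P(x) : (\kappa(p),r) \in A(x) \textrm{ for some } r\}.$$
Then $|M(x)| \leq |A(x)|$, because $\kappa$ is injective on $P(x)$. Condition \eqref{eq-marked} follows from Proposition \ref{prop-marking}.(3), as a coordinate which changes lies in both windows. The observation completes the proof.
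\end{proof}

\subsection{Proof of Theorem \ref{thm-lattice}}
The upper bound is now immediate. The lower bound combines Lebesgue's theorem with concentration of measure.

\begin{proof}[Proof of Theorem \ref{thm-lattice}.(1)]
Use the standard coordinates on $\mZ^k$, with $H=\mZ$, $P=P(x)=[k]$ and $\kappa$ the identity. By Proposition \ref{prop-coordinates}.(1) and Lemma \ref{lemma-padZ}, $N_{\mZ^k}(s) \leq k+1$ at every scale. This settles the case $k \leq s$. If $k>s$, then Proposition \ref{prop-coordinates}.(2) applies with $n=k(2s+1) \leq 3k^2$ and $N \leq k+1$. Since $\Pad_{\mZ}(s,J) \leq J+1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lattice}.(2)]
Suppose that $\mZ^k$ is covered by $k$ sets which are $s$-scattered. Put $\delta=1/(3k)$. For $y \in \mR^k$, let $\mu_y$ be the law of the lattice point obtained by rounding each $y_a$ independently to $\lfloor y_a \rfloor$ or $\lfloor y_a \rfloor+1$, with mean $y_a$. This is a product measure on the vertices of a unit cube, and it depends continuously on $y$.

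Any two sets $S,S' \subseteq \mZ^k$ of $\mu_y$-measure at least $\delta$ satisfy
\begin{equation}\label{eq-blowup}
d(S,S') \leq \sqrt{2k\log(1/\delta)} \leq s.
\end{equation}
Indeed, by McDiarmid's inequality \cite{McD}, the function $d(\cdot,S)$ deviates from its mean by at least $u$ in a given direction with probability at most $\exp(-2u^2/k)$. It vanishes on $S$ and is at least $d(S,S')$ on $S'$, and \eqref{eq-blowup} follows.

For each $s$-component $T$ of each of the $k$ sets, let $O_T=\{y : \mu_y(T)>\delta\}$. These sets are open and have uniformly bounded diameter. By \eqref{eq-blowup}, distinct components of the same set give disjoint sets $O_T$. So no point lies in more than $k$ of the $O_T$.

The $O_T$ cover $\mR^k$. To see this, note that for given $y$ one of the $k$ sets has measure at least $3\delta$. If all its components had measure at most $\delta$, they could be split into two families whose unions each have measure at least $\delta$. This would contradict \eqref{eq-blowup}.

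Lebesgue's covering theorem \cite{HW} says that, in a finite open cover of a $k$-cube in which no set meets two opposite faces, some point lies in $k+1$ sets. Applying it to a large cube gives a contradiction. So $N_{\mZ^k}(s) \geq k+1$, and the reverse inequality was shown above.
\end{proof}

\section{Wreath products}\label{sec-wreath}

\subsection{Reduction to finitely many lamps}
The elements of $G=H \wr Q$ are pairs $(f,q)$, where $q \in Q$ and $f: Q \to H$ has finite support. We use the standard left-invariant word metric. In it, right multiplication by a generator either multiplies $q$ by a generator of $Q$, or multiplies $f(q)$ by a generator of $H$. Thus, if $(f,q)$ and $(f',q')$ are at distance at most $s$, then $d_Q(q,q') \leq s$, and $f$ and $f'$ agree outside $B_Q(q,s) \cap B_Q(q',s)$.

For a non-empty finite set $P \subset Q$, let
$$X_P=\{(f,q) \in G : q \in P,\ {\rm supp}(f) \subseteq P\},$$
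with the metric induced from $G$. The maps $f_p(f,q)=f(p)$, $p \in P$, are coordinates on $X_P$. Indeed, condition (1) of Definition \ref{defn-coordinates} is clear. If corresponding coordinates of two points differ by at most $D$, then visiting the lamps one by one joins the points by a path of length at most $|P|(D+\diam P)+\diam P$. This gives condition (2).

The following is the usual fibering argument.

\begin{lemma}\label{lemma-fiber}
Suppose that $Q$ is covered by $N$ sets whose $s$-components have diameter at most $D$. Then $N_G(s) \leq N \cdot N_{X_P}(s)$, where $P=B_Q(D+s)$.
\end{lemma}

\begin{proof}
Let $E$ be one of the $N$ sets. In each $s$-component $T$ of $E$ choose a point $q_T$, so that $q_TP$ contains the $s$-neighborhood of $T$. Divide $\{(f,q) : q \in E\}$ into pieces according to the component $T$ containing $q$ and the restriction $f_0$ of $f$ to $Q \setminus q_TP$. Distinct pieces are at distance greater than $s$. Extending $f_0$ by the identity, we see that each piece lies in the isometric copy $(f_0,q_T)X_P$ of $X_P$. Now transport one fixed cover of $X_P$ to all the pieces.
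\end{proof}

If $Q$ has exponential growth, then $|P|$ is exponentially large in $D$, and we have no control over $D$. So we need a bound on $N_{X_P}(s)$ which does not involve $P$ at all.

\subsection{Descending through the scales}

\begin{prop}\label{prop-uniform}
Suppose that $\Pad_H(s,j) \leq Bs^\alpha j^b$ for all $s,j \geq 1$, where $\alpha \geq 0$ and $b \geq 1$. Put $e=\alpha+5b$. Then there is a constant $\Lambda$ such that
$$N_{X_P}(s) \leq \Lambda s^e$$
for all $s \geq 1$ and all non-empty finite sets $P \subset Q$.
\end{prop}

\begin{proof}
The constants $C_1,C_2,\ldots$ below depend only on $H$, $Q$, $B$, $\alpha$ and $b$. Write $F(s)=N_{X_P}(s)$. By Proposition \ref{prop-coordinates}.(1), $F$ is finite, and
\begin{equation}\label{eq-start}
F(s) \leq Bs^{\alpha+b} \quad \textrm{for } s \geq |P|.
\end{equation}

Color $Q$ greedily with $k=|B_Q(2s)|$ colors, so that distinct elements within distance $2s$ receive different colors. Let $\kappa$ be the restriction of this coloring to $P$, and take the windows $P(f,q)=P \cap B_Q(q,s)$. This shows that the coordinates on $X_P$ have $k$ classes at scale $s$. Put $n=k|B_H(s)|$ and $s^*=195ns$. Balls in finitely generated groups grow at most exponentially, so $\log s^* \leq C_1s$. Proposition \ref{prop-coordinates}.(2) gives
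\begin{equation}\label{eq-recursion}
F(s) \leq C_2\,s^\alpha\big(s^4(s+\log F(s^*))\big)^b.
\end{equation}

Let $\Lambda \geq \max\{3,B\}$. We prove that $F(s) \leq \Lambda s^e$ by downward induction on $s$, provided that $\Lambda$ is large. For $s \geq |P|$ this follows from \eqref{eq-start}. Let $s<|P|$, and assume the bound at all larger scales. Since $s^*>s$, we have
$$s+\log F(s^*) \leq s+\log\Lambda+eC_1s \leq C_3\,s\log\Lambda.$$
Then \eqref{eq-recursion} gives $F(s) \leq C_4(\log\Lambda)^b s^e$. So the induction goes through as soon as $C_4(\log\Lambda)^b \leq \Lambda$, and this condition does not depend on $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-pad}, the hypothesis of Proposition \ref{prop-uniform} holds. Apply Lemma \ref{lemma-fiber} to a cover of $Q$ by $N_Q(s)$ sets which are $s$-scattered. This gives $N_G(s) \leq \Lambda s^eN_Q(s)$. If $H=\mZ^r$, then Lemma \ref{lemma-padZ} allows $\alpha=0$ and $b=1$, so that $e=5$.
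\end{proof}

Corollary \ref{cor-closed} follows from Theorem \ref{thm-main} and \eqref{eq-monotone}.

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{cor-examples}]
(1) Let $Q=\mZ \wr \mZ$ and $G=\mZ \wr Q$. Color consecutive intervals of $s$ integers alternately with two colors. Lemma \ref{lemma-fiber} then applies to $\mZ \wr \mZ$ with $D=s-1$ and $|P|=4s-1$. Together with Proposition \ref{prop-coordinates}.(1) and Lemma \ref{lemma-padZ}, it gives $N_Q(s) \leq 8s$. By Theorem \ref{thm-main}, $N_G(s)=O(s^6)$.

For the lower bound, let $k \geq 2$. Since $Q$ has exponential growth, it contains $k$ distinct elements of length $O(\log k)$. Send $x \in \mZ^k$ to $(f_x,1)$, where $f_x$ takes the values $x_1,\ldots,x_k$ at these elements and vanishes elsewhere. This map does not decrease distances, and it is $\lambda$-Lipschitz for an integer $\lambda=O(\log k)$. By \eqref{eq-monotone} and Theorem \ref{thm-lattice}.(2),
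$$N_G\Big(\lambda\big\lceil\sqrt{2k\log(3k)}\,\big\rceil\Big) \geq k+1.$$
The scale on the left is $O(k^{1/2}\log^{3/2}k)$. Since $N_G$ is non-decreasing, for large $s$ we may take $k$ to be a small multiple of $s^2/\log^3s$. Decreasing $c$ takes care of the remaining values of $s$.

(2) Let $S_d$ be the free solvable group of rank $r$ and derived length $d$. Then $S_1=\mZ^r$ has $N_{S_1}(s) \leq r+1$. Magnus \cite{Ma} showed that $S_{d+1}$ embeds as a subgroup in $\mZ^r \wr S_d$. The claim follows by induction on $d$ from Theorem \ref{thm-main} and \eqref{eq-monotone}.
\end{proof}

\end{document}
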